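# A first-order field-driven glass transition in a model flux line lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that point pins drive a first-order transition in a three-dimensional layered flux line model. The model has continuous translation symmetry and nearest-neighbour bonds that give way at a small Lindemann displacement. At zero and low temperature the quenched free energy has a kink, where the pinned fraction jumps from nearly 0 to nearly 1. At every low positive temperature the dislocation density jumps at the same point from nearly 0 to nearly 5/12, and the local Bragg intensity collapses. The transition field is obtained with its prefactor. For very narrow pins the transition line shows inverse melting.

---

How a vortex lattice yields to point disorder is a central question about the mixed state of layered superconductors. In Bi₂Sr₂CaCu₂O₈ the neutron Bragg peaks disappear over a narrow range of field [1]. Magnetization measurements indicate a first-order transition, with a region where heating restores order [2].

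Ryu, Kapitulnik and Doniach (RKD) simulated 64 lines in 16 or 32 layers [3]. The loss of Bragg intensity coincided with a rapid rise of the pinned fraction and of the number of disclination pairs. They estimated the threshold $B_{cz}$ by an energy balance and proposed that the transition is first order. Later work located the line by Lindemann criteria [4]. Its first-order character has been supported by variational, dislocation and density functional theories [5] and by larger simulations [6].

These approaches do not control the thermodynamic limit, where disorder can round a discontinuity, as it does in two dimensions [7]. The closest rigorous results are of two kinds. Van Enter and Shlosman proved thermal first-order transitions for narrow-well models without disorder, using reflection positivity [8]. In three dimensions, discrete ordered phases are known to survive weak disorder [9,10]. Neither kind applies here. The pins destroy reflection positivity, and they are strong enough to cause the transition. Moreover, the low-field phase has soft elastic modes and is expected to lack long-range order [11].

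In this letter we prove the proposal of RKD for a lattice model that retains these difficulties. We know of no earlier proof of a pinning-driven first-order transition in a nearest-neighbour model with continuous symmetry. The main new step shows that arbitrarily distorted crystalline domains can be joined at a cost far below the crystal–glass surface tension.

We use a two-component analogue of the random-field XY description of the vortex lattice [12]. Sites $x$ lie in a periodic box of $\mathbb Z^3$, with in-plane neighbours $\pm e_1,\pm e_2,\pm(e_1-e_2)$ and interlayer neighbours $\pm e_3$. Distances between sites are in the maximum norm. The pancake displacement $u_x$ lies in $\mathbb T=\mathbb R^2/\Lambda$, where $\Lambda$ is the triangular lattice of unit spacing. We normalize the area of $\mathbb T$ to 1 and write $|u|$ for the distance to $\Lambda$. The energy is

$$H=\sum_{e=xy}J_e\,W(|u_x-u_y|)-U\sum_x 1[u_x\in P_x],\qquad W(s)=\min\{1,\ \kappa s^2+(s/c)^p\}. \tag{1}$$

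A bond stiffens with strain and then saturates, and $c$ plays the role of the Lindemann number. The couplings $J_e$ are $J_\perp$ within layers and $J_z$ between them. Each cell $x$ independently contains a Poisson number of pins, of mean $\nu$, uniform in $\mathbb T$. The set $P_x$ is the union of the open discs of radius $\xi$ around them. Put $L=\ln(1/c)$ and $\mathcal J=3J_\perp+J_z$.

<u>Results</u>

Let $f$ be the quenched free energy per site in the infinite-volume limit, or the ground state energy at $T=0$. It is concave in $U$. The pinned fraction is $n_{\rm pin}=-\partial f/\partial U$, with either one-sided derivative.

An in-plane triangle carries a dislocation if the shortest representatives of its three differences $u_x-u_y$ have a nonzero sum. This is the counterpart of a disclination pair in [3]. For a shortest reciprocal vector $G$, let $C_G(x,y)$ be the thermal and pin average of $\cos G\cdot(u_x-u_y)$. Statements about averages hold for every infinite-volume limit point.

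**Theorem.** *Fix $p>2$ and $K\ge1$. There are $\eta>0$, $\alpha\in(1,2)$ and $C$ such that the following holds for all sufficiently small $c$. Assume*

$$J_\perp,J_z\in[1,K],\quad 0\le\kappa\le c^{-p/(p-1)},\quad 2L\le\nu\le L^2,\quad 0<\xi\le c,$$
$$0\le T\le c^\alpha/L^2,\qquad T\ln(1/\xi)\le\tfrac12 . \tag{2}$$

*Then there is a critical depth $U_c$, continuous in these parameters, with*

$$|U_c-\mathcal J-2T\ln(1/\xi)|\le c^\alpha \tag{3}$$

*and the following properties.*

*(a) For $0\le U<U_c$ we have $n_{\rm pin}\le Cc^\eta$. For $U>U_c$ we have $n_{\rm pin}\ge1-Cc^\eta$. In particular $f$ has a kink at $U_c$.*

*(b) If $T>0$ and $0\le U<U_c$, the dislocation density per triangle is at most $Cc^\eta$, and $C_G(x,y)\ge1-Cc^\eta|x-y|$.*

*(c) If $T>0$ and $U>U_c$, the dislocation density is $5/12+O(c^\eta)$, and $|C_G(x,y)|\le Cc^\eta$ for $x\ne y$. A vertical run of exactly $l$ dislocations starts at a given triangle with probability*

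$$\mathcal P(l)=(7/12)^2(5/12)^l+O(lc^\eta). \tag{4}$$

Thus the normalized Bragg intensity of a window of side $r$, with $1\ll r\ll c^{-\eta}$, falls discontinuously from nearly 1 to nearly 0. The leading term of (4) is the exponential law observed by RKD, with its rate now determined.

The proof first shows that a crystal gains little from the pins and can be cut and healed cheaply. It then shows that large crystal–glass interfaces are rare, and tunes $U$ scale by scale until the two phases coexist.

*Notation and scales.* Constants $C$ depend only on $p$ and $K$. The symbol $o(\cdot)$ refers to $c\to0$, uniformly in everything else. $\mathbb E$ is the average over pins. Take $T=1/\beta>0$ for now. Define

$$\alpha=\tfrac p{p-1}+(2p+2)\eta,\quad \varepsilon=c^\alpha,\quad \ell=c^{-p/(p-1)-\eta},\quad b=\lceil c^\eta/\varepsilon\rceil,$$
$$R=(c^\eta\varepsilon)^{-1/3},\qquad q=\max(0,1-3/p),\qquad \delta=c^{1-\eta}R^q .$$

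At $\eta=0$ the exponent of $c$ in $R^3\delta^2$ is $(p-2)/(p-1)$ for $p\le3$ and $p/(3p-3)$ for $p>3$. Both are positive. We can therefore fix $\eta>0$ so that $\alpha<2$ and $R^3\delta^2\le c^\eta$. Then

$$c^{-1}\le b\le c^{-2},\quad \ell/b\le c^{2p\eta},\quad R^3\le cb^2,\quad TL=o(\varepsilon).$$

Until $U_c$ is found we assume that $v=U-\mathcal J-2T\ln(1/\xi)$ satisfies $|v|\le\varepsilon$. In particular $U\le\mathcal J+2$.

We use two standard isoperimetric inequalities. A set of $M$ sites of $\mathbb Z^3$ has at least $6M^{2/3}$ boundary bonds. A set filling at most half of a box with sides of order $r$ has at most $Cr$ sites per boundary bond inside the box.

Set $\zeta_x=1$ if one of the following occurs, and $\zeta_x=0$ otherwise:

1. Cell $x$ has no pin, or more than $1/c$ pins.
2. Another cell within distance $L$ has a pin within $2cL$ of a pin of $x$.
3. Pins of $m_*$ different cells within distance $2R$ of $x$ lie in one disc of radius $2\delta$.

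The probabilities are at most $2c^2$, $CL^5\nu^2c^2$ and $C\delta^{-2}(C\nu R^3\delta^2)^{m_*}$. A large constant $m_*$ therefore gives $\mathbb E\zeta_x=o(\varepsilon)$.

*Bound and loose vortices.* In the manner of Edwards and Sokal [13], write

$$e^{-\beta J_eW}=e^{-\beta J_e}+(e^{-\beta J_eW}-e^{-\beta J_e}),\qquad e^{\beta U1_{P_x}}=\tfrac12+(e^{\beta U1_{P_x}}-\tfrac12).$$

The two terms define *closed* and *open* bonds, and *unmarked* and *marked* sites. An open bond has $W<1$, hence $|u_x-u_y|<c$. A marked site with all its bonds closed is *loose*, or of type $-$. Every other site is *bound*, or of type $+$.

The position of a loose site integrates to $z_x=\frac12+(e^{\beta U}-1)|P_x|$. We use this weight and keep $u_x$ as a dummy variable. Transfer $J_e/2$ from each bond to each of its loose endpoints. An extended configuration $X$ then has weight $e^{-\beta\mathcal H(X)}$, where $\mathcal H=\sum h_e+\sum h_x$ and $h_e\ge\hat h_e\ge0$ are as follows.

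| bond | $h_e$ | $\hat h_e$ |
|---|---|---|
| loose–loose | $0$ | $0$ |
| loose–bound (mixed) | $J_e/2$ | $J_e/2$ |
| bound–bound, closed | $J_e$ | $J_e$ |
| open | $-T\ln(e^{-\beta J_eW}-e^{-\beta J_e})$ | $J_eW$ |

Between unmarked sites, the cheaper bond state has $h_e\le J_eW+T\ln2$.

Let $g_x=1$ if $x$ has an open bond and $u_x\in P_x$, and let $g_x=0$ otherwise. Unmarked sites have $h_x=T\ln2$, and

$$h_x\ge-Ug_x\quad(\text{bound}),\qquad h_x=\mathcal J-T\ln z_x=-v+o(\varepsilon)+O(\zeta_x)\quad(\text{loose}). \tag{5}$$

Divide the box into $n^3$ blocks of side $b$, with $n$ a power of 2, and put $N=n^3b^3$. For a union of blocks $A$, let $|A|$ count its sites and $|\partial A|$ its boundary block faces. Let $\mathcal H_A$ contain the terms of the sites and bonds inside $A$.

Let $d_x$ be the distance from $x$ to whichever of $A,A^c$ does not contain it, and put $D=b\lceil L^3\rceil$. The *collar* $\mathcal N$ is the union of the blocks containing a site with $d_x\le2D$. It satisfies

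$$\varepsilon|\mathcal N|\le C\varepsilon D^3|\partial A|=o(b^2)|\partial A|. \tag{6}$$

We shall cut at a random integer depth $t\in[b,D]$, with ${\rm Prob}(t\ge r)=e^{-(r-b)/(bL)}$ for integers $b\le r\le D$. Put $\chi_x={\rm Prob}(t\ge d_x)$ and $\chi_{xy}=\min(\chi_x,\chi_y)$. For $|x-y|\le b$ and $r\le b$,

$$\chi_x\le(1+C/L)\chi_y+\varepsilon1_{\mathcal N}(x),\qquad {\rm Prob}(d_x-r\le t<d_x)\le\frac{Cr}{bL}\chi_x+\varepsilon1_{\mathcal N}(x). \tag{7}$$

The $\varepsilon$ terms account for the cutoff at $D$.

**Lemma 1 (a crystal gains little from pins).** *There is $\gamma=\gamma(K)>0$ such that, for all pins and all $X$ and $A$,*

$$U\sum g_x\le(1-2\gamma)\sum\hat h_e+\sum_x(o(\varepsilon)+C\zeta_x), \tag{8}$$
$$U\sum\chi_xg_x\le(1-2\gamma)\sum\chi_e\hat h_e+C\sum_{x\in\mathcal N}(\varepsilon+\zeta_x). \tag{9}$$

*Proof.* It suffices to count sites with $g_x=1$ and $\zeta_x=0$. Let $Q$ be the open cluster of such a site, so $|Q|\ge2$.

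Suppose $|Q|\le L$. Since event 2 does not occur, no other site of $Q$ is on a pin. Charge $x$ to the bonds leaving $Q$, taking $J_e/2$ from each. No bond gives more than $\hat h_e$ in total. Two distinct sites lie on different lattice lines in at least three of the four bond directions. Hence $x$ collects at least $\mathcal J+3$. With $\gamma=1/(12K+9)$ we have $U\le(1-3\gamma)(\mathcal J+3)$.

Now suppose $|Q|>L$, and let

$$S_x=\{y\in Q:\ |y-x|\le R,\ |u_y-u_x|\le\delta\}.$$

We claim that either $|S_x|\ge R^3/C$, or the bonds touching $S_x$ have $\sum\hat h_e\ge\sqrt L$.

Assume that the second alternative fails. Define $\psi(y)=(1-|y-x|/R-|u_y-u_x|/\delta)_+$ on $Q$, and $\psi=0$ elsewhere. Sites within $L$ open steps of $x$ have $\psi>\frac12$. For $0<\lambda<\frac12$, the set $\{\psi>\lambda\}$ thus has $M\ge L$ sites. At most $2\sqrt L$ of its boundary bonds are closed, so at least $M^{2/3}$ are open.

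Rank the sites of $S_x$ by decreasing $\psi$, and let $i(e)$ be the rank of the higher endpoint of $e$. A boundary bond of the level set has $i(e)\le M$. Integrating over $\lambda$, and summing over open bonds touching $S_x$, we get

$$\frac12\le\sum_e\frac{|\nabla_e\psi|}{i(e)^{2/3}}\le\frac{C|S_x|^{1/3}}R+\frac c\delta\Big(\sum_e(|\nabla_eu|/c)^p\Big)^{1/p}\Big(8\sum_{i\le CR^3}i^{-\frac{2p}{3(p-1)}}\Big)^{1-1/p}.$$

The last term is at most $C(c/\delta)L^{3/2}R^q=o(1)$. This proves the claim.

Since event 3 does not occur, each site lies in fewer than $m_*$ of the sets $S_x$. The number of counted sites in large clusters is therefore at most $CN/R^3+CL^{-1/2}\sum\hat h_e$. As $R^{-3}=o(\varepsilon)$, (8) follows. Every charge was made within distance $R+1\le b$, so (7) gives (9). ∎

*Healing a cut.* Call a configuration on $A$ *$+$perfect* if all sites with $d_x\le b$ are unmarked and have $|u_x|\le2c^4$. Call it *$-$perfect* if these sites are all loose. We define random maps $\Phi^\pm$ that make the restriction of $X$ to $A$ perfect.

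The map $\Phi^-$ makes all sites with $d_x\le t$ loose and closes their bonds. It also unmarks the bound sites with $d_x=t+1$.

For $\Phi^+$, choose $w$ uniformly in the Wigner–Seitz cell of $\Lambda$. Let $\tilde u_x$ be the representative of $u_x$ in that cell translated by $w$, so $|\tilde u_x|\le2$. Let $r_x$ equal $c^4$ for $d_x\le t$, rise linearly to 1 at $d_x=t+\ell$, and equal 1 beyond. Then:

- Make all sites with $d_x\le t$ bound, and unmark all bound sites with $d_x\le t+\ell+1$.
- Replace $u_x$ by $r_x\tilde u_x$ at all bound sites.
- Give the cheaper state to each bound–bound bond with an endpoint at depth at most $t+\ell$.

Averaging over the position of a singularity, here $w$, is a device from the theory of harmonic maps [14]. Note that $\Phi^\sigma$ never creates a site of type $-\sigma$. Write Av for the average over $t$ and $w$.

**Lemma 2 (healing is cheap).** *With all sums restricted to $A$,*

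$$\begin{aligned}{\rm Av}\,\mathcal H_A(\Phi^\sigma X)\le\ &\mathcal H_A(X)-(1-o(1))\sum\chi_e\hat h_e+(U+o(1))\sum\chi_xg_x\\&+\frac C{bL}\sum\chi_x1[x\text{ has type }-\sigma]+C\sum_{\mathcal N}(\varepsilon+\zeta_x).\end{aligned} \tag{10}$$

*Proof.* By (5) and (7), the changes of the site terms are covered by the sums containing $g_x$ and $\varepsilon+\zeta_x$.

A bond lies entirely at depth at most $t$ with probability $\chi_e$. Its energy then drops from at least $\hat h_e$ to $o(\varepsilon)$.

A bond from depth $t$ to depth $t+1$ that had an endpoint of type $-\sigma$ costs at most $K$ afterwards. By (7) these bonds give the term with $C/(bL)$. No other bond changes under $\Phi^-$.

Under $\Phi^+$ there remain the bonds between originally bound sites whose deeper endpoint has depth in $(t,t+\ell+1]$. A bond is in this zone with probability at most $C(\ell/b)\chi_e+\varepsilon$. If it was closed, its energy does not rise.

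Suppose it was open, with strain $s$. The boundary of the translated cell separates its two values with probability at most $Cs$. Otherwise its new strain is at most $s+2/\ell$. Since $W(s+s')\le2^p[W(s)+W(s')]$, its mean new energy is at most $C[W(s)+W(1/\ell)+s]+T\ln2$. It remains to check that

$$(\ell/b)\,[W(s)+W(1/\ell)+s]\le o(1)W(s)+C\varepsilon .$$

We have $\ell W(1/\ell)\le2c^\eta\le2b\varepsilon$. If $s\le c^\eta/\ell$, then $\ell s/b\le\varepsilon$. Otherwise $W(s)\ge(s/c)^p\ge c^{2\eta(p-1)}s$, so $\ell s/b\le c^{2\eta}W(s)$. ∎

Healing also costs little entropy. Fix $t$, $w$ and the old discrete variables in the collar, which take at most $C^{|\mathcal N|}$ values. The map is then injective, with Jacobian at least $c^{8|\mathcal N|}$. Suppose that it always maps $\mathcal S$ into $\mathcal S'$, and that ${\rm Av}\,\mathcal H_A(\Phi^\sigma X)\le\mathcal Q(X)$ on $\mathcal S$. Jensen's inequality and $TL=o(\varepsilon)$ give

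$$\int_{\mathcal S}e^{-\beta\mathcal Q}\le e^{\beta\varepsilon|\mathcal N|}\int_{\mathcal S'}e^{-\beta\mathcal H_A}. \tag{11}$$

The same bound applies when $A$ and $A^c$ are healed together.

*Restricted ensembles.* We use truncated phases, following an idea of Zahradník [15]. A block has type $+$ if at least half of its sites are bound, and type $-$ otherwise. Blocks are adjacent if they touch, even at a corner. The *span* of a set of blocks is the side, in blocks, of the smallest cube containing it.

The ensemble $(k,\sigma)$ consists of the configurations in which every cluster of blocks of type $-\sigma$ has span less than $2^k$. Denote its free energy by $F_k^\sigma$ and its Gibbs measure by $\mu_k^\sigma$. Let $F_k^\sigma(A)$ be the free energy of the $\sigma$-perfect configurations on $A$ under the same restriction.

The functions $\mathbb EF_k^\sigma/N$ are uniformly Lipschitz in $U$. Pass to a subsequence of $n$ along which they all converge, to $f_k^\sigma$. Then $f\le f_{k+1}^\sigma\le f_k^\sigma$. Put $\Delta_k=f_k^+-f_k^-$.

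Restricting to configurations that are perfect everywhere gives $f_k^+\le o(\varepsilon)$ and $f_k^-\le-v+o(\varepsilon)$. In the other direction, the entropy is at most $CN$. So (5) and (8) give

$$\mathbb EF_k^\sigma\ge\mathbb E\mu_k^\sigma\Big(2\gamma\sum\hat h_e-v\,\#\{\text{loose sites}\}\Big)-o(\varepsilon)N. \tag{12}$$

Combining these bounds, and using (8) again, we find for large $n$

$$\mathbb E\mu_k^\sigma\Big(\sum\hat h_e+\sum g_x\Big)\le C\varepsilon N. \tag{13}$$

Call $U$ *$k$-good* if, for both $\sigma$ and all large $n$, the mean fraction of blocks of type $-\sigma$ under $\mu_k^\sigma$ is at most $c^\eta$. In any block, the number of minority sites is at most $Cb$ times the number of mixed bonds. For $k$-good $U$, (13) therefore gives

$$\mathbb E\mu_k^\sigma\big(\#\{\text{sites of type }-\sigma\}\big)\le Cc^\eta N. \tag{14}$$

Every $U$ is 0-good. Hence (12) and (14) give $\Delta_0=v+o(\varepsilon)$.

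As in Aizenman and Wehr [7], define

$$Y^\sigma(A)=\mathbb E[F_k^\sigma\mid\text{pins in }A]-\mathbb EF_k^\sigma .$$

Changing the pins of one cell changes $F_k^\sigma$ by at most $C$. Apply the bounded differences inequality conditionally on the pins in $A\cap A'$. It shows that $Y^\sigma(A)-Y^\sigma(A')$ is centred and sub-Gaussian, with variance parameter $C|A\triangle A'|$.

**Lemma 3 (free energy of a domain).** *If $U$ is $k$-good and $n$ is large, then for all pins and all $A$,*

$$F_k^\sigma(A)\ge\frac{|A|}N\mathbb EF_k^\sigma+Y^\sigma(A)-o(b^2)|\partial A|.$$

*Proof.* Perfect configurations on $A$ and $B=A^c$ can be joined at cost $o(\varepsilon)$ per crossing bond. The perfect margins keep their minority clusters apart. Thus $F_k^\sigma\le F_k^\sigma(A)+F_k^\sigma(B)+o(b^2)|\partial A|$. After averaging over the pins in $B$, it remains to prove

$$\mathbb EF_k^\sigma(B)\le\frac{|B|}N\mathbb EF_k^\sigma+o(b^2)|\partial A|. \tag{15}$$

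Apply (11) on $B$, with $\mathcal Q$ the right side of (10). Use the marginal $\mu_B$ of $\mu=\mu_k^\sigma$ in the Gibbs variational inequality. The averaged measure is invariant under block translations. So (13) and (14) bound the mean of the positive error terms in (10) by $C\varepsilon|\mathcal N|$. With $S$ denoting entropy,

$$\mathbb EF_k^\sigma(B)\le\mathbb E[\mu(\mathcal H_B)-TS(\mu_B)]+C\varepsilon|\mathcal N|.$$

Assign to each site its four forward bonds. Since $h_e\ge0$, we have $\mathbb E\mu(\mathcal H_B)\le(|B|/N)\,\mathbb E\mu(\mathcal H)$.

Shearer's inequality [16] states that if a family of sets covers every variable exactly $r$ times, then the marginal entropies sum to at least $r$ times the total entropy. Apply it to the block translates of $B$. Omitting a crossing bond loses entropy at most $\ln2$, so

$$\mathbb ES(\mu_B)\ge(|B|/N)\,\mathbb ES(\mu)-Cb^2|\partial A|.$$

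Together with (6), these bounds give (15). ∎

*Large interfaces.* Given $X$, take all blocks within distance $3D$ of a face separating blocks of different types. The connected components of this set are *contours*. At level $k$, a contour is *small* if its span is less than $2^k$, and *large* otherwise.

We use the standard facts that the outer boundary of a finite connected set is connected [17], and that filled contours are either nested or non-adjacent. Give each outermost filled small contour the type of its outer boundary. Let $A(X)$ be the resulting set of $+$ blocks.

Its boundary $\Gamma_k(X)$ consists exactly of the separating faces in large contours. Each large contour contains at least $m_k=\max(1,2^k/(CL^3))$ such faces. Blocks in the collar keep their original types. Each cluster of retyped blocks has span less than $2^k$.

**Lemma 4 (large interfaces are rare).** *Put $\omega_k=c^{10}4^{-k}$. If $U$ is $k$-good, then*

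$$f\ge\min(f_k^+,f_k^-)-\omega_k, \tag{16}$$

*and for all $k'\ge k$ and both $\sigma$,*

$$\limsup_n n^{-3}\,\mathbb E\mu_{k'}^\sigma(|\Gamma_k|)\le Cb\,(|\Delta_k|+\omega_k). \tag{17}$$

*Proof.* Apply $\Phi^+$ on $A=A(X)$ and $\Phi^-$ on $A^c$, and discard the crossing bonds. The results belong to the ensembles defining $F_k^+(A)$ and $F_k^-(A^c)$.

Add the two inequalities (10). Sites of the wrong type fill at most half of each collar block. By isoperimetry and (7), their term is at most $(C/L)\sum\chi_e\hat h_e+C\varepsilon|\mathcal N|$. After using (9), a gain of $\gamma\sum\chi_e\hat h_e$ remains.

Two blocks of different types sharing a face contain at least $b^2/C$ mixed bonds. Along $\partial A$ these bonds have $\chi_e=1$. Using (6), we obtain a constant $\tau>0$ with

$${\rm Av}\,[\mathcal H_A(\Phi^+X)+\mathcal H_{A^c}(\Phi^-X)]\le\mathcal H(X)-4\tau b^2|\partial A|+C\sum_{\mathcal N}\zeta_x .$$

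Let $\mathcal A_m$ be the family of possible sets $A$ with $|\partial A|=m$, where $m\le3n^3$. Define

$$\tilde Z=\int e^{-\beta\mathcal H+\beta\tau b^2|\Gamma_k|},\qquad \Xi_m=\max_{A\in\mathcal A_m}\Big[-Y^+(A)-Y^-(A^c)+C\sum_{\mathcal N}\zeta_x\Big].$$

By (11) and Lemma 3,

$$T\ln\tilde Z\le-\min_\sigma\mathbb EF_k^\sigma+\max_m\big[\Xi_m+T\ln|\mathcal A_m|-2\tau b^2m\big]+C\ln n. \tag{18}$$

We bound $\Xi_m$ by the coarse-graining of Chalker and of Fisher, Fröhlich and Spencer [18]. The case $m=0$ contributes $O(\sqrt N)$. For $m\ge1$ put $\theta=\ln(9n^3/m)\ge1$.

Let $A_j$ be the union of the dyadic cubes, of side $2^j$ blocks, in which $A$ has a majority. Isoperimetry gives $|A_j\triangle A_{j+1}|\le C2^jmb^3$. It also shows that the two cubes adjoining a face of $A_j$ contain at least $4^j/C$ faces of $\partial A$. Thus $A_j$ has $M\le Cm4^{-j}$ faces.

To count the possible $A_j$, choose one such face of $\partial A$ as a marker for each face of $A_j$. Order the markers along tours of the contours, of total length at most $CL^3m$. At most $M'\le\min(M,m/m_k)$ tours contain markers. There are at most $\binom{3n^3}{M'}$ choices for the first markers of these tours. There are at most $(CL^3m/M)^{3M}$ choices for the successive displacements and the remaining local data. Finally, the boundary determines $A_j$ up to complement. Hence

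$$\ln\#\{A_j\}\le\ln2+Cm\big[4^{-j}(j+L)+\min(4^{-j},m_k^{-1})\,\theta\big]. \tag{19}$$

The maximum of $\mathcal K$ centred sub-Gaussian variables with variance parameter $V$ has mean at most $\sqrt{2V\ln\mathcal K}$. Apply this to the increments from $A_j$ to $A_{j+1}$, and sum up to the scale of the box. The $Y$ terms then contribute to $\mathbb E\Xi_m$ at most

$$Cmb^{3/2}\big(\sqrt L+m_k^{-1/4}\sqrt\theta\big)+C\sqrt N\ln n .$$

The convergence of this sum is where three dimensions are essential.

The $\zeta_x$ split into $CR^3$ classes, each consisting of independent variables. Hölder's inequality for exponential moments gives

$$\mathbb E\max_A\sum_{\mathcal N}\zeta_x\le2\varepsilon\max_A|\mathcal N|+CR^3\ln|\mathcal A_m| .$$

Now use (6), the case $j=0$ of (19), $b\ge1/c$ and $R^3\le cb^2$. Up to terms negligible compared with $N$,

$$\mathbb E\Xi_m+T\ln|\mathcal A_m|-2\tau b^2m\le b^2m\,\big(c^{1/3}2^{-k/4}\theta-\tau\big).$$

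The right side is positive only if $\theta>\tau c^{-1/3}2^{k/4}$. Since $m=9n^3e^{-\theta}$, it is always at most $N\omega_k$.

Each $\Xi_m$ has bounded differences, with a bound independent of $n$. So exchanging $\mathbb E$ and $\max_m$ in (18) costs an amount of order $\sqrt{N\ln n}$ at fixed $c$. Therefore

$$\limsup_n N^{-1}T\,\mathbb E\ln\tilde Z\le-\min_\sigma f_k^\sigma+\omega_k .$$

The full partition function is at most $\tilde Z$, which gives (16). Jensen's inequality gives $T\ln\tilde Z\ge-F_{k'}^\sigma+\tau b^2\mu_{k'}^\sigma(|\Gamma_k|)$. With $f_{k'}^\sigma\le f_k^\sigma$, this gives (17). ∎

*Proof of (a).* We construct nested intervals $I_k=[U_k-4\omega_k,U_k+4\omega_k]$ such that $\Delta_k(U_k)=0$ and every point of $I_k$ is $k$-good. Since $\Delta_0=v+o(\varepsilon)$, there is such an $I_0$ inside the range $|v|\le\varepsilon$.

Suppose $I_0,\dots,I_k$ have been found, and let $U\in I_k$. For each $j\le k$, this $U$ is $j$-good and $|\Delta_j(U)|\le C\omega_j$.

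Consider a minority cluster in the ensemble $(k+1,\sigma)$ with span in $[2^j,2^{j+1})$. Its outer boundary lies in $\Gamma_j$, and it has at most $2^{j+1}$ blocks per outer face. By (17), the mean fraction of minority blocks is asymptotically at most

$$Cb\sum_j2^j\omega_j\le Cc^8 .$$

Thus all of $I_k$ is $(k+1)$-good.

For a loose site, $-\partial_Uh_x$ lies in $[0,2]$, and it equals $1+o(1)$ if the cell has a pin. For a bound site it lies in $[0,2g_x]$. By (13) and (14), $\Delta_{k+1}$ therefore increases with slope at least $\frac12$ on $I_k$.

At $U_k$, (16) places both $f_{k+1}^\pm$ in $[f_k^+-\omega_k,f_k^+]$. So $\Delta_{k+1}$ has a zero $U_{k+1}$ within $2\omega_k$ of $U_k$, and $I_{k+1}\subset I_k$.

Let $U_c$ be the common point of the intervals. It satisfies (3) and is $k$-good for every $k$. By (16), both $f_k^\pm(U_c)$ tend to $f(U_c)$.

Restore the true positions of the loose vortices. A loose vortex misses its pins with probability at most $1/(2z_x)$, which is $o(\varepsilon)$ if its cell has a pin. A bound vortex on a pin either has $g_x=1$ or touches a closed bond. By (13) and (14), the pinned fraction is thus at most $Cc^\eta$ under $\mu_k^+$ and at least $1-Cc^\eta$ under $\mu_k^-$.

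Changing $U_c$ to any $U$ multiplies the Boltzmann weight by $e^{\beta(U-U_c)\#\{\text{pinned sites}\}}$. Restrict to the ensemble $(k,\pm)$ at $U_c$ and apply Jensen's inequality. Letting $n$ and then $k$ tend to infinity along subsequences, we get

$$f(U)\le f(U_c)-(U-U_c)\,n^\pm,\qquad n^+\le Cc^\eta,\quad n^-\ge1-Cc^\eta. \tag{20}$$

By concavity this proves (a) for $T>0$.

The interactions are bounded and of finite range. Finite-volume free energies therefore converge uniformly in the parameters, and $f$ is continuous down to $T=0$. So (3) and (20) pass to $T=0$. Finally, $U_c$ is the unique maximizer of $f(U)+U/2$, and hence depends continuously on the parameters. ∎

*Proof of (b).* Restricting to $|u_x|\le2c^4$ gives $f\le o(\varepsilon)$. In the original model the entropy is nonpositive, so the mean energy per site is at most $f$. By (a), the mean of $W$ per bond is at most $Cc^\eta$.

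A bond with strain above $c$ has $W=1$, and every dislocated triangle contains such a bond. Also $s\le c+W(s)$ for every strain $s$. Summing this along a path from $x$ to $y$ gives the bound on $C_G$. ∎

*Proof of (c).* Suppose $\zeta_x=0$, and that $x$ and its eight neighbours are on pins. Then all bonds at $x$ are closed, and $x$ is marked with conditional probability $1-\frac12e^{-\beta U}$. By (a), all but a fraction $Cc^\eta$ of the sites are therefore loose.

Given the bond states and marks, the loose positions are independent, with densities $(e^{\beta U1_{P_x}}-\frac12)/z_x$. Replace each bound position by an independent sample from the corresponding density. After averaging over pins, the resulting field is exactly independent and uniform on $\mathbb T$. It differs from $u$ at a given site with probability at most $Cc^\eta$.

For the uniform field, a triangle is undislocated when the sum of two independent uniform points of the Wigner–Seitz hexagon lies in the hexagon. In suitable coordinates the hexagon is $\{|y_1|,|y_2|,|y_1+y_2|\le1\}$, of area 3. In the sector $y_1,y_2\ge0$, its overlap with its translate by $y$ is $3-2y_1-2y_2+y_1y_2$. The mean over this sector is $3-\frac43+\frac1{12}=\frac74$. By sixfold symmetry the probability is $7/12$. Independence of the sites gives (4) and the bound on $C_G$. ∎

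The theorem translates into a phase diagram in field and temperature. With the scaling used by RKD, the shear energy per pancake $J_\perp$ is independent of field. The tilt energy is $J_z=J_0B_J/B$, where $B_J$ is the dimensional crossover field and $J_0$ is of the order of the line energy per layer. Any path within (2) from $U<U_c$ to $U>U_c$ meets the first-order surface. By (3), it does so at

$$B_{cz}=\frac{J_0B_J}{U-3J_\perp-2T\ln(1/\xi)}\,\big[1+O(c^\alpha)\big],$$

with $\xi$ measured in units of the vortex spacing at that field.

Greater anisotropy lowers $B_J$ and hence $B_{cz}$. When $T\ln(1/\xi)$ is small, the line is nearly horizontal, as RKD proposed. For very narrow pins it rises with temperature. Indeed, if $T_0=c^\alpha/L^2$ and $L^2<\ln(1/\xi)\le1/(2T_0)$, then (3) gives $U_c(T_0)>U_c(0)$. At intermediate depths, heating turns the glass into the ordered phase through a first-order transition. This is inverse melting of the kind reported in [2].

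The result concerns the model (1) with small $c$ and dense pins, not the Lawrence–Doniach energy simulated in [3]. It does not cover the truncated parabola $p=2$ or the thermal melting line. It also leaves open whether the low-field phase has no unbounded dislocations at all, as argued by Fisher [19]. The discontinuity established here does not depend on the answer.
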